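\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in,includefoot]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\GL{\mathsf{GL}}
\def\AGL{\mathsf{AGL}}
\def\PGL{\mathsf{PGL}}
\def\PSL{\mathsf{PSL}}
\def\Sz{{}^2\mathsf{B}_2}
\def\Ree{{}^2\mathsf{G}_2}
\def\Irr{\mathsf{Irr}}
\def\Aut{\mathsf{Aut}}
\def\Out{\mathsf{Out}}

\title{Sharp characters and sharply transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A character of a finite group is sharp if equality holds in Blichfeldt's bound for the order of the group. Cameron and Kiyota posed the problem of classifying the sharp characters that have a given set $L$ of values off the identity. This problem is solved here for every $L$, up to finitely many exceptions for each $L$: when $|L|\geq 2$, all but finitely many examples come from sharply $2$- or $3$-transitive groups. More generally, for fixed $L$, a group with a faithful character of degree $n$ and value set $L$ is shown to have order $O(n^3\log n)$. This is best possible, and replaces Blichfeldt's $O(n^{|L|})$.
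\end{abstract}

\maketitle

\section{Introduction}
\label{intro-section}

Let $\chi$ be a faithful complex character of degree $n$ of a finite group $G$, not necessarily irreducible. Its {\it type} is the set $L=\{\chi(g): 1\neq g\in G\}$. A theorem of Blichfeldt \cite{Blichfeldt} from 1904, rediscovered by Kiyota \cite{Kiyota}, says that
\begin{equation}
\label{Blichfeldt-equation}
|G| \quad\text{divides}\quad \prod_{l\in L}(n-l).
\end{equation}
The pair $(G,\chi)$ is {\it sharp} if these two numbers are equal. The model is the permutation character of a sharply $r$-transitive group, which has type $\{0,1,\ldots,r-1\}$. There are infinitely many such groups for each $r\leq 3$, and Jordan showed that there are only finitely many for each $r\geq 4$.

In 1988, Cameron and Kiyota \cite{CameronKiyota} posed the problem of classifying the sharp pairs of a given type. When $L$ contains an irrational number, work of Kiyota and Nozawa \cite{KiyotaNozawa} and others culminated in a complete answer by Alvis and Nozawa \cite{AlvisNozawa}. Sets of integers have been treated a few at a time, as in the classification for $\{-1,1\}$ by Cameron, Kataoka and Kiyota \cite{CameronKataokaKiyota}, and often under extra hypotheses. For instance, Ito and Kiyota \cite{ItoKiyota} classify sharp permutation characters of certain types, and Abdollahi et al.\ \cite{AbdollahiEtAl} settle the type $\{-1,0,2\}$, singled out in \cite{CameronKiyota}, for groups with nontrivial center.

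Our first main result, proven in Section~\ref{sharp-section}, treats all types at once. We leave aside $|L|=1$, where $G$ is arbitrary and $\chi$ differs from the regular character by a constant.

\begin{theorem}
\label{sharp-theorem}
Let $L$ be a finite set with $|L|\geq 2$. Up to isomorphism, all but finitely many sharp pairs $(G,\chi)$ of type $L$ have one of the following forms, where $b\in\ZZ$:
\begin{itemize}
\item[{\rm (i)}] $L=\{b,b+1\}$, the group $G$ is sharply $2$-transitive with permutation character $\pi$, and $\chi=\pi+b$;
\item[{\rm (ii)}] $L=\{b-1,b,b+1\}$, the group $G$ is sharply $3$-transitive with permutation character $\pi$, and $\chi=\eta\cdot(\pi-1)+b$ for a linear character $\eta$ with $\eta^2=1$.
\end{itemize}
\end{theorem}

The groups in (i) and (ii) were determined by Zassenhaus. Thus the classification problem is reduced to a finite one for each $L$; we do not list the exceptions. In particular, Jordan's finiteness theorem extends as follows.

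\begin{corollary}
\label{Jordan-corollary}
Let $L$ be a finite set with $|L|\geq 2$.
\begin{itemize}
\item[{\rm (a)}] There are infinitely many sharp pairs of type $L$ if and only if $L=\{l,l+1\}$ or $L=\{l,l+1,l+2\}$ for an integer $l\geq -1$.
\item[{\rm (b)}] All but finitely many permutation groups whose permutation character is sharp of type $L$ act sharply $2$- or $3$-transitively on one orbit and fix all other points.
\end{itemize}
\end{corollary}

Theorem~\ref{sharp-theorem} rests on our second main result, which does not assume sharpness. It is established in Section~\ref{structure-section}.

\begin{theorem}
\label{structure-theorem}
For every finite set $L$ and every $\varepsilon>0$ there is a constant $C$ with the following property. If $G$ has a character of type $L$ and degree $n>C$, and $|G|\geq\varepsilon n^2$, then $G$ has a normal subgroup $K$ of order at most $C$ such that either
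\begin{itemize}
\item[{\rm (i)}] $G/K$ has an abelian minimal normal subgroup $V$ with $n/C\leq |V|\leq Cn$, and one has $|G|\leq Cn^2\log n$; or
\item[{\rm (ii)}] $G/K$ is almost simple with socle $\PSL_2(q)$, $\Sz(q)$ or $\Ree(q)$, and $n/C\leq q^j\leq Cn$, where $j=1,2,3$ respectively.
\end{itemize}
\end{theorem}

The closest earlier result that we know is that of Saxl and Shalev \cite{SaxlShalev} on primitive permutation groups whose nonidentity elements fix boundedly many points, where $\PSL_2(q)$ and $\Sz(q)$ also appear. Theorem~\ref{structure-theorem} shows that \eqref{Blichfeldt-equation} is far from the truth once $|L|\geq 4$ and $n$ is large.

\begin{corollary}
\label{cubic-corollary}
For every finite set $L$ there is a constant $C$ such that $|G|\leq Cn^3\log n$ whenever $G$ has a faithful character of type $L$ and degree $n\geq 2$.
\end{corollary}

Example~\ref{optimality-example} shows that all of the groups in Theorem~\ref{structure-theorem}(ii) occur, and that neither logarithm can be removed.

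The main tool is developed in Section~\ref{flat-section}. The order of an abelian subgroup divides $n-b$ for some small integer $b$, and two large abelian subgroups that commute must have the same $b$. This forces the centralizer of any large subgroup to have order $O(n)$. The argument is a quantitative relative of the connection between sharp characters and prime graphs studied by Iiyori \cite{Iiyori}. The later sections use the classification of finite simple groups, through the facts collected in Section~\ref{review-section}.

\section{Flat characters}
\label{flat-section}

We use standard character theory as in Isaacs \cite{Isaacs}. Fix a positive integer $B$ throughout.

\begin{definition}
A character $\chi$ of $G$ is {\it flat} if it is integer-valued and $|\chi(g)|\leq B$ for all $g\neq 1$.
\end{definition}

In this section $\chi$ is a flat character of degree $n>B$. Two consequences of orthogonality will be used repeatedly. The first is
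\begin{equation}
\label{norm-equation}
\langle\chi,\chi\rangle\leq \frac{n^2}{|G|}+B^2.
\end{equation}
For the second, let $N$ be a subgroup, and let $m_\psi$ be the multiplicity of $\psi\in\Irr(N)$ in $\chi|_N$. Subtracting $n/|N|$ times the regular character from $\chi|_N$ and taking the norm gives
\begin{equation}
\label{Parseval-equation}
\sum_{\psi\in\Irr(N)}\left(m_\psi-\frac{n\,\psi(1)}{|N|}\right)^2
=\frac{1}{|N|}\sum_{1\neq g\in N}\chi(g)^2\leq B^2.
\end{equation}

\subsection{Normal subgroups}

For a normal subgroup $N$, let $\chi^N$ be the sum, with multiplicities, of the constituents of $\chi$ that have $N$ in their kernel. We view it as a character of $G/N$, possibly zero.

\begin{proposition}
\label{normal-prop}
Let $N$ be a normal subgroup of $G$.
\begin{itemize}
\item[{\rm (a)}] The character $\chi^N$ is flat, and its degree differs from $n/|N|$ by at most $B$.
\item[{\rm (b)}] The number of $G$-orbits on $\Irr(N)$ equals the number of $G$-classes in $N$, and is at most $\langle\chi,\chi\rangle+B^2|N|^2/n^2$.
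\end{itemize}
\end{proposition}

\begin{proof}
For (a), note that $\chi^N(gN)$ is the average of $\chi$ over the coset $gN$. It is rational and an algebraic integer, so it lies in $\ZZ$, and both bounds follow.

The equality in (b) is Brauer's permutation lemma. By Clifford's theorem, the $\psi$ with $m_\psi>0$ form at most $\langle\chi,\chi\rangle$ orbits. Each $\psi$ with $m_\psi=0$ contributes at least $n^2/|N|^2$ to \eqref{Parseval-equation}.
\end{proof}

\subsection{Abelian subgroups}

Define three constants depending only on $B$:
$$
\beta:=4B^2,\qquad D:=(2B)!,\qquad \kappa:=D(\beta+B).
$$

\begin{proposition}
\label{abelian-prop}
For an abelian subgroup $A$, there are integers $a\geq 0$ and $b$ with
$$
n=a|A|+b,\qquad |b|\leq\beta,
$$
such that all but at most $\beta$ of the characters in $\Irr(A)$ have multiplicity exactly $a$ in $\chi|_A$.
\end{proposition}

\begin{proof}
Let $a$ be an integer nearest to $x:=n/|A|$. Every integer $m$ satisfies $|m-a|\leq 2|m-x|$, so \eqref{Parseval-equation} gives $\sum_\psi(m_\psi-a)^2\leq\beta$. Since the $m_\psi-a$ are integers, at most $\beta$ of them are nonzero, and their sum $b=n-a|A|$ has $|b|\leq\beta$.
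\end{proof}

\begin{definition}
An abelian subgroup $A$ is {\it large} if $|A|>\kappa$. Since $\kappa\geq 2\beta$, there is then a unique integer $b$ with $|b|\leq\beta$ and $n\equiv b \pmod{|A|}$. Call it the {\it residue} of $A$.
\end{definition}

By uniqueness, a large subgroup of an abelian subgroup $A$ has the same residue as $A$. Hence {\it two large abelian subgroups that centralize each other have the same residue}.

For each prime $p$, choose an integer $b_p\in[-B,B]$ for which the power of $p$ dividing $n-b_p$ is as high as possible.

\begin{proposition}
\label{Sylow-prop}
The order of a Sylow $p$-subgroup of $G$ divides $D(n-b_p)$, and every large abelian $p$-subgroup has residue $b_p$.
\end{proposition}

\begin{proof}
The virtual character $\prod_{b=-B}^B(\chi-b)$ vanishes off the identity. Taking its inner product with the trivial character shows, as in Blichfeldt's theorem, that
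\begin{equation}
\label{flat-Blichfeldt-equation}
|G|\quad\text{divides}\quad\prod_{b=-B}^{B}(n-b).
\end{equation}
For $b\neq b_p$, any power of $p$ dividing $n-b$ divides $n-b_p$, and hence divides $b_p-b$. The product of these differences is $\pm(B+b_p)!\,(B-b_p)!$, which divides $D$. This proves the first assertion.

If $A$ is a large abelian $p$-subgroup with residue $b$, then $|A|$ divides both $n-b$ and $D(n-b_p)$. So it divides $D(b-b_p)$, whose absolute value is at most $\kappa<|A|$. Thus $b=b_p$.
\end{proof}

\subsection{Commuting subgroups}

In a finite $p$-group, a maximal abelian normal subgroup is its own centralizer. Therefore a $p$-group whose abelian subgroups have order at most $k$ has order at most $k!$, and it is trivial if $p>k$. Applying this to Sylow subgroups, for any finite group $X$ one has
\begin{equation}
\label{small-abelian-equation}
|X|\leq (k!)^k \quad\text{if every abelian subgroup of $X$ has order at most $k$.}
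\end{equation}

\begin{proposition}
\label{commuting-prop}
Let $\gamma:=2D(\kappa!)^{2\kappa}$. If two subgroups $X,Y$ centralize each other, and each contains a large abelian subgroup, then $|XY|\leq\gamma n$. In particular,
$$
|C_G(A)|\leq\gamma n\qquad\text{for every large abelian subgroup }A.
$$
\end{proposition}

\begin{proof}
Every large abelian subgroup of $X$ centralizes every large abelian subgroup of $Y$, so all of these subgroups have one residue $b$. Apply Proposition~\ref{Sylow-prop}. The primes $p$ with $b_p=b$ together contribute at most $D(n+B)\leq 2Dn$ to $|XY|$. For any other prime $p$, neither $X$ nor $Y$ has a large abelian $p$-subgroup. Such a prime contributes at most $(\kappa!)^2$, and contributes nothing if $p>\kappa$. For the last assertion, take $X=A$ and $Y=C_G(A)$.
\end{proof}

\section{Asymptotic conventions and review of simple groups}
\label{review-section}

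\subsection{Conventions}

From now on we work with infinite sequences of groups, suppress the index, and pass to subsequences without comment. Thus any positive quantity under discussion may be assumed either {\it bounded} or {\it unbounded}, the latter meaning that it tends to infinity. A bounded integer may be assumed constant. Write $x\lesssim y$ if $x/y$ is bounded, $x\asymp y$ if $x\lesssim y\lesssim x$, and $x\sim y$ if $x/y\to 1$. A group or set is called bounded or unbounded according to its cardinality. By \eqref{small-abelian-equation}, an unbounded group has an unbounded abelian subgroup.

\begin{definition}
A sequence of pairs $(G,\chi)$ is {\it admissible} if $\chi$ is flat, its degree $n$ is unbounded, and $|G|\gtrsim n^2$.
\end{definition}

In an admissible sequence, $\langle\chi,\chi\rangle$ is bounded by \eqref{norm-equation}. If $K$ is a bounded normal subgroup, then Proposition~\ref{normal-prop}(a) shows that $(G/K,\chi^K)$ is again admissible, with $\chi^K(1)\sim n/|K|$.

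\subsection{Simple groups}

Let $T$ be an unbounded nonabelian simple group. By the classification, we may assume that $T$ is alternating, or classical of unbounded dimension, or of a fixed Lie type over $\FF_q$ with $q$ unbounded. We need the following facts; see Carter \cite{Carter} and Kleidman and Liebeck \cite{KleidmanLiebeck} for the first two.

\begin{itemize}
\item[(S1)] The group $T$ is generated by two elements, and $|\Out(T)|\lesssim\log|T|$.

\item[(S2)] Suppose $T$ has fixed Lie type, and let $U\rtimes S$ be a Borel subgroup. Here $U$ is a Sylow subgroup for the defining characteristic, $S$ is abelian, and $|T|\asymp|U|^2|S|$.

For $T=\PSL_2(q),\ \Sz(q),\ \Ree(q)$ and $j=1,2,3$ respectively, one has
$$
|U|=q^j,\qquad |S|\in\{q-1,\ (q-1)/2\},\qquad |T|=(q^j+1)|U||S|.
$$
In every other type, $|S|\gtrsim q^2$, and $U$ has an $S$-invariant abelian subgroup $Z$ of order $q$ on which $S$ induces a group of order less than $q$. One may take the center of $U$ in type ${}^2\mathsf{F}_4$, and the subgroup belonging to the highest root otherwise.

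\item[(S3)] (Landazuri and Seitz \cite{LandazuriSeitz}) If $T$ has Lie type over $\FF_q$ and $q$ is sufficiently large, then its nontrivial irreducible projective representations in characteristic not dividing $q$ have dimension at least $(q-1)/2$.

\item[(S4)] (Pyber \cite{Pyber}) The number of $\Aut(T)$-orbits on $T$ is unbounded.
\end{itemize}

We also use Zsigmondy's theorem: for a fixed prime $p$ and all sufficiently large $m$, some prime divides $p^m-1$ but divides no $p^i-1$ with $1\leq i<m$.

\section{Linear groups with small fixed spaces}
\label{linear-section}

This section treats the action of $G$ on an abelian minimal normal subgroup whose order is comparable to $n$.

\begin{proposition}
\label{linear-prop}
Fix a prime $p$ and a positive integer $c$. Let $V=\FF_p^d$ with $d$ unbounded, and let $H\leq\GL(V)$ be irreducible with $|H|\gtrsim|V|$. Assume that the pointwise stabilizer in $H$ of every subspace with more than $\kappa$ elements has order at most $c$. Then
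\begin{itemize}
\item[{\rm (a)}] $H$ has an unbounded cyclic normal subgroup;
\item[{\rm (b)}] $|H|\leq cd\,|V|$;
\item[{\rm (c)}] if $h\in H$ has bounded order and $C_V(h)\neq 0$, then $C_V(h)$ is unbounded.
\end{itemize}
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}
\label{exponent-equation}
\text{every subgroup of $H$ of bounded exponent is bounded.}
\end{equation}
Otherwise, by \eqref{small-abelian-equation}, for some fixed prime $s$ there is an unbounded elementary abelian $s$-subgroup. Choose in it a subgroup $X$ of fixed order greater than $sc$. If $X_0\leq X$ has index at most $s$, then $|X_0|>c$, so $|C_V(X_0)|\leq\kappa$. When $s\neq p$, the space $V$ is the sum of these $C_V(X_0)$. When $s=p$, one has $d\leq|X|\dim C_V(X)$. In both cases $d$ is bounded, a contradiction.

\vskip.1in
\noindent
{\sf Proof of (a).}
Let $A$ be an abelian normal subgroup of $H$ of largest order. Suppose first that $A$ is unbounded, so that its exponent is unbounded by \eqref{exponent-equation}. Let $V_1$ be an irreducible $A$-submodule of $V$. By Clifford's theorem, $V$ is a sum of conjugates of $V_1$. Hence the cyclic group $A/C_A(V_1)$ has order equal to the exponent of $A$, and this order is less than $|V_1|$. So $V_1$ is unbounded, and $|C_A(V_1)|\leq c$. The $(c!)$-th powers in $A$ therefore form an unbounded cyclic normal subgroup of $H$.

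It remains to rule out that $A$ is bounded. Assume it is, let $F$ be the Fitting subgroup of $H$, and let $M:=C_F(A)$, which has bounded index in $F$. By maximality, $Z(M)=A$. If $M$ had nilpotency class $k\geq 3$, then the $(k-1)$-st term of its lower central series would be an abelian normal subgroup of $H$ centralizing $A$. It would then lie in $A=Z(M)$, which is absurd. Thus $M$ has class at most $2$, and its exponent divides $|A|^2$. By \eqref{exponent-equation}, $M$ and $F$ are bounded.

Let $E$ be the product of the components of $H$. Its center lies in $F$. So \eqref{exponent-equation} shows that, for each fixed prime $s$, the elementary abelian $s$-subgroups of $E/Z(E)$ are bounded. Taking $s=2$, we see that $E/Z(E)$ has boundedly many simple factors, and that each unbounded factor has fixed Lie type. The defining characteristic of such a factor must be unbounded as well, so it is not $p$. By (S3), its field has at most $2d+1$ elements. Therefore the generalized Fitting subgroup $FE$ has order $d^{O(1)}$. It is generated by boundedly many elements by (S1), so $|\Aut(FE)|\leq d^{O(1)}$. Since $FE$ contains its centralizer, $|H|\leq d^{O(1)}$, contrary to $|H|\gtrsim p^d$.

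\vskip.1in
\noindent
{\sf Proof of (b).}
Now let $A$ denote an unbounded cyclic normal subgroup. Its nontrivial subgroups are normal in $H$, so they fix no nonzero vector. Hence $p\nmid|A|$, and the eigenvalues of a generator of $A$ are primitive $|A|$-th roots of unity. The group $H/C_H(A)\leq(\ZZ/|A|\ZZ)^\times$ permutes these eigenvalues semiregularly, so $|H:C_H(A)|\leq d$. The stabilizer in $C_H(A)$ of a vector $v\neq 0$ fixes the unbounded orbit $Av$ pointwise, so it has order at most $c$. Thus $|C_H(A)|\leq c|V|$.

\vskip.1in
\noindent
{\sf Proof of (c).}
Let $e$ be the order of $h$ modulo $C_H(A)$. The subspace $W:=C_V(h^e)$ is nonzero and $A$-invariant, so $|W|>|A|$. The element $h$ permutes the eigenspaces of $A$ in $W\otimes\overline{\FF}_p$ in cycles of length $e$, and $h^e$ acts trivially on $W$. Hence $\dim C_W(h)=(\dim W)/e$, which is unbounded.
\end{proof}

\begin{corollary}
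\label{affine-corollary}
Let $(G,\chi)$ be admissible, and let $V$ be an abelian minimal normal subgroup with $|V|\asymp n$. Then
\begin{itemize}
\item[{\rm (a)}] $G$ has boundedly many orbits on $V$ and on $\Irr(V)$;
\item[{\rm (b)}] $|G|\lesssim n^2\log n$;
\item[{\rm (c)}] if $h\in G/V$ has bounded order and $C_V(h)$ is nontrivial, then $C_V(h)$ is unbounded.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is Proposition~\ref{normal-prop}(b). Write $|V|=p^d$. If $p$ is unbounded, then (c) is clear. Moreover any $v\neq 1$ in $V$ generates a large subgroup, so Proposition~\ref{commuting-prop} gives $|G|\leq|V||C_G(v)|\lesssim n^2$.

If $p$ is fixed, let $H:=G/C_G(V)$. It is irreducible on $V$, and $|H|\gtrsim|V|$ by (a). The pointwise stabilizer of a large subgroup $W\leq V$ is $C_G(W)/C_G(V)$. Its order is at most $\gamma n/|V|$, which is bounded independently of $W$. So Proposition~\ref{linear-prop} applies. It gives (c), and it gives (b) because $|C_G(V)|\leq\gamma n$.
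\end{proof}

\section{Groups with a flat character of small degree}
\label{structure-section}

The following is the form of Theorem~\ref{structure-theorem} that we prove and use.

\begin{theorem}
\label{sequence-theorem}
Every admissible sequence $(G,\chi)$ has a subsequence in which $G$ has a bounded normal subgroup $K$ such that either
\begin{itemize}
\item[{\rm (i)}] $G/K$ has an abelian minimal normal subgroup $V$ with $|V|\asymp n$, and $|G|\lesssim n^2\log n$; or
\item[{\rm (ii)}] $G/K$ is almost simple with socle $\PSL_2(q)$, $\Sz(q)$ or $\Ree(q)$, and with $j=1,2,3$ respectively,
$$
n\asymp q^j,\qquad q^{2j+1}\lesssim|G|\lesssim q^{2j+1}\log q.
$$
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on an integer $s$ bounding $\langle\chi,\chi\rangle$, the case $s=0$ being vacuous. At any point we may replace $(G,\chi)$ by $(G/K,\chi^K)$ for a bounded normal subgroup $K$, since this does not increase the norm.

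\vskip.1in
\noindent
{\sf Step 1: We may assume that $G$ has an unbounded minimal normal subgroup $N$.}
Let $1=N_0<N_1<\cdots$ be a chief series. Suppose that $N_0,\ldots,N_s$ exist and are bounded. Then the degrees $\chi^{N_i}(1)\sim n/|N_i|$, for $0\leq i\leq s$, are eventually positive and strictly decreasing. This gives $s+1$ distinct constituents of $\chi$, which is impossible. As $G$ is unbounded, there is therefore a first $i\leq s$ with $N_i$ unbounded. Factor out $N_{i-1}$.

\vskip.1in
\noindent
{\sf Step 2: If $N$ is nonabelian, we may assume that $G$ is almost simple.}
Write $N=T^k$ with $T$ simple. The number of $G$-classes in $N$ is at least $k$, and at least the number of $\Aut(T)$-orbits on $T$. By (S4) it is unbounded. Proposition~\ref{normal-prop}(b) now shows that $|N|/n$ is unbounded.

If $k\geq 2$, then $N$ is the direct product of two unbounded subgroups, and Proposition~\ref{commuting-prop} gives $|N|\leq\gamma n$. The same bound holds if $C_G(N)$ is unbounded. So $N=T$ and $C_G(T)$ is bounded. Factor out $C_G(T)$.

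\vskip.1in
\noindent
{\sf Step 3: If $G$ is almost simple with socle $T$, then (ii) holds.}
By (S1),
\begin{equation}
\label{almost-simple-equation}
n^2\lesssim|G|\lesssim|T|\log|T|.
\end{equation}
Suppose that $T$ is alternating of unbounded degree $m$, or classical of unbounded dimension $m$. Then $T$ has a large abelian subgroup supported on boundedly many points, or on a direct summand of the natural module of bounded dimension (nondegenerate, if there is a form). Its centralizer involves a group of the same kind, of degree or dimension $m-O(1)$, and so has order $|T|^{1-o(1)}$. This contradicts Proposition~\ref{commuting-prop} and \eqref{almost-simple-equation}.

So $T$ has fixed Lie type over $\FF_q$, of characteristic $p$, say. Take $U$ and $S$ as in (S2). The abelian group $S$ is unbounded; let $b$ be its residue.

Suppose that $T$ is not in one of the three families in (ii), and take $Z$ as in (S2). Then $Z$ and $C_S(Z)$ are large abelian subgroups that centralize each other, so $b=b_p$ by Proposition~\ref{Sylow-prop}. The coprime numbers $|U|$ and $|S|$ then both divide $D(n-b_p)$. Together with \eqref{almost-simple-equation}, this gives
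$$
|U|^2|S|^2\lesssim n^2\lesssim|U|^2|S|\log q,
$$
contrary to $|S|\gtrsim q^2$.

Thus $T$ is in one of the three families, and the bounds on $|G|$ follow from (S1) and (S2). By Proposition~\ref{Sylow-prop}, we have $D(n-b_p)=uq^j$ for a positive integer $u$, and $u\lesssim\sqrt{q\log q}$ by \eqref{almost-simple-equation}. Since $q\equiv 1$ and $n\equiv b$ modulo $|S|$, we also have
$$
u\equiv D(b-b_p)\pmod{|S|}.
$$
As $|S|\geq(q-1)/2$, the two sides are eventually equal. So $u$ is bounded, and $n\asymp q^j$.

\vskip.1in
\noindent
{\sf Step 4: If $N=V$ is abelian, then (i) holds.}
Write $|V|=p^d$. In Proposition~\ref{abelian-prop} we have $a\geq 1$ because $n$ is unbounded, so $|V|\lesssim n$. By Corollary~\ref{affine-corollary}(b), it suffices to show that $n/|V|$ is bounded. Suppose that it is unbounded.

Let $W\leq V$ be a large subgroup of least possible dimension $w$. Then $w$ is bounded, and $w=1$ if $p>\kappa$. Proposition~\ref{commuting-prop} gives
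\begin{equation}
\label{index-equation}
n\lesssim|G:C_G(W)|\leq|V|^w.
\end{equation}
In particular $w>1$, so we may assume that $p$ is fixed.

The pair $(G/V,\chi^V)$ has unbounded degree $n'\sim n/|V|$, and
\begin{equation}
\label{quotient-equation}
|G/V|\gtrsim (n')^2\,|V|.
\end{equation}
So it is admissible. Its norm is less than $s$, since $\chi^V\neq\chi$. By induction it satisfies (i) or (ii). It cannot satisfy (i), because then \eqref{quotient-equation} would give $|V|\lesssim\log n$, contrary to \eqref{index-equation}. So it satisfies (ii), with socle $T$ over $\FF_q$, and \eqref{quotient-equation} becomes
\begin{equation}
\label{small-module-equation}
|V|\lesssim q\log q.
\end{equation}

Let $M$ be the bounded normal subgroup of $G/V$ supplied by (ii). Its centralizer has bounded index in $G/V$, so the image of this centralizer in $(G/V)/M$ contains $T$. Hence $G/V$ contains a perfect central extension $\widehat T$ of $T$, of index $\lesssim\log q$. Since $n\gtrsim q$, \eqref{index-equation} shows that $\widehat T$ acts nontrivially on $V$.

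If $p\nmid q$, then (S3) gives $d\geq(q-1)/2$. If $q=p^f$, then $f$ is unbounded. A Zsigmondy prime for $p^{2jf}-1$ divides $q^j+1$, hence $|T|$, hence $|\GL_d(p)|$, and therefore $d\geq 2jf$. In both cases $|V|\geq q^2$ eventually, contradicting \eqref{small-module-equation}.
\end{proof}

To pass from flat characters to an arbitrary type $L$, note that the type of a character is a Galois-stable set of cyclotomic integers. Let $\delta:=[\QQ(L):\QQ]$. If $\chi$ has type $L$ and degree $n$, then
\begin{equation}
\label{trace-equation}
\chi':=\sum_{\sigma\in\mathsf{Gal}(\QQ(L)/\QQ)}\chi^\sigma
\end{equation}
has degree $\delta n$, and is flat for any integer $B\geq\max(1,\delta\max_{l\in L}|l|)$.

\begin{proof}[Proof of Theorem~\ref{structure-theorem}]
If the theorem fails for $L$ and $\varepsilon$, choose a counterexample $(G,\chi)$ for each $C=1,2,\ldots$. The pairs $(G,\chi')$ form an admissible sequence. By Theorem~\ref{sequence-theorem}, infinitely many of these counterexamples satisfy the conclusion with one and the same constant, a contradiction.
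\end{proof}

\begin{proof}[Proof of Corollary~\ref{cubic-corollary}]
For bounded $n$, use \eqref{Blichfeldt-equation}. For large $n$, either $|G|<n^2$, or Theorem~\ref{structure-theorem} applies with $\varepsilon=1$. Case (i) gives $|G|=O(n^2\log n)$, and case (ii) gives $|G|=O(n^{2+1/j}\log n)$.
\end{proof}

\begin{example}
\label{optimality-example}
In each of the following permutation groups, a nonidentity element fixes at most $B$ points, so the permutation character is flat. Here $f$ is a prime.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
$G$ & degree $n$ & $B$ & $|G|$ \\ \hline\hline
$\mathsf{A}\Gamma\mathsf{L}_1(2^f)$ & $2^f$ & $2$ & $\asymp n^2\log n$ \\ \hline
$\Ree(q)$ & $2(q^3+1)$ & $4$ & $\asymp n^{7/3}$ \\ \hline
$\Sz(q)$ & $q^2+1$ & $2$ & $\asymp n^{5/2}$ \\ \hline
$\mathsf{P}\Gamma\mathsf{L}_2(2^f)$ & $2^f+1$ & $3$ & $\asymp n^3\log n$ \\ \hline
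\end{tabular}
\end{center}
\medskip

\noindent
The Ree group acts here on the cosets of the subgroup of index $2$ in a Borel subgroup. That subgroup has odd order, and in the doubly transitive action of $\Ree(q)$ only the identity and the involutions fix more than two points. The other three actions are the natural doubly transitive ones.
\end{example}

\section{Sharp pairs}
\label{sharp-section}

Theorem~\ref{sequence-theorem} determines $G$ only up to bounded factors. In a sharp pair, such factors enlarge $n^{|L|}$ by more than they can enlarge $|G|$. The next proposition makes this precise.

\subsection{Stabilizers of linear characters}

\begin{proposition}
\label{stabilizer-prop}
Consider a sequence of groups $\Gamma$, each with a flat character $\chi$ and an abelian normal subgroup $V$, and put $H:=\Gamma/V$. Let $\lambda\in\Irr(V)$ have constant multiplicity $a\geq 1$ in $\chi|_V$. Assume that the stabilizer $H_\lambda$ is bounded, and that $C_H(h)$ is unbounded for every choice of $h\neq 1$ in $H_\lambda$. Then eventually $|H_\lambda|$ divides $a^2$. If moreover $|H_\lambda|=a^2$, then $\chi$ has an irreducible constituent of degree $a\,|H:H_\lambda|$ lying over $\lambda$.
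\end{proposition}

\begin{proof}
For $\nu\in\Irr(V)$, let $t_\nu$ be the character of the stabilizer $\Gamma_\nu$ on the $\nu$-isotypic component of a module affording $\chi$. For $g\in\Gamma$ and $v\in V$, one has $\chi(gv)=\sum_\nu t_\nu(g)\nu(v)$, where $\nu$ runs over the characters fixed by $g$. So for $g\notin V$,
\begin{equation}
\label{coset-equation}
\sum_{\nu \text{ fixed by } g}|t_\nu(g)|^2=\frac{1}{|V|}\sum_{v\in V}\chi(gv)^2\leq B^2.
\end{equation}
The number $|t_\nu(g)|$ depends only on $\nu$ and on $h=gV$, so we write it as $|t_\nu(h)|$. It is unchanged when $\nu$ and $h$ are conjugated simultaneously.

Let $1\neq h\in H_\lambda$. The orbit of $\lambda$ under $C_H(h)$ has at least $|C_H(h)|/|H_\lambda|$ elements, and each contributes $|t_\lambda(h)|^2$ to \eqref{coset-equation}. Hence $|t_\lambda(h)|\to 0$, and
$$
|H_\lambda|\,\langle t_\lambda,t_\lambda\rangle=\sum_{h\in H_\lambda}|t_\lambda(h)|^2=a^2+o(1).
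$$
The left side is an integer, so it eventually equals $a^2$. If $|H_\lambda|=a^2$, then $t_\lambda$ is irreducible, and by the Clifford correspondence it induces to the required constituent.
\end{proof}

We also need one published bound.

\begin{theorem}[Snyder \cite{Snyder}]
\label{Snyder-theorem}
If a group $G$ has an irreducible character of degree $m$, and $|G|=m(m+a)$ with $a>1$, then $|G|$ is bounded by a function of $a$.
\end{theorem}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{sharp-theorem}]
Put $r:=|L|\geq 2$. There are only finitely many sharp pairs of type $L$ with a given degree. So it suffices to show that every sequence of them with unbounded degree has a subsequence satisfying (i) or (ii). Note that $|G|\sim n^r$.

We first check that $L\subset\ZZ$. This is contained in \cite{AlvisNozawa}, but there is a short direct argument. Suppose that some $l\in L$ is irrational, with minimal polynomial $P$. Then $P(n)$ divides $|G|$. By \eqref{flat-Blichfeldt-equation} for the character \eqref{trace-equation}, it divides $\prod_{b=-B}^B(\delta n-b)$. But $\gcd(P(n),\delta n-b)$ divides the nonzero integer $\delta^{\deg P}P(b/\delta)$. So $P(n)$ is bounded, a contradiction.

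Thus $(G,\chi)$ is admissible. Take $K$ as in Theorem~\ref{sequence-theorem}, and put $\overline G:=G/K$.

\vskip.1in
\noindent
{\sf The case of Theorem~\ref{sequence-theorem}(i).}
Here $n^r\lesssim n^2\log n$, so $r=2$. Put $H:=\overline G/V$. Proposition~\ref{abelian-prop} gives $\chi^K(1)=a|V|+b$, where $a\geq 1$ and $b$ may be assumed constant. Then $n\sim a|K||V|$, and $|G|\sim n^2$ becomes
\begin{equation}
\label{complement-equation}
|H|\sim a^2|K||V|.
\end{equation}

Let $O$ be a largest $H$-orbit on $\Irr(V)$, and let $\lambda\in O$. By Corollary~\ref{affine-corollary}(a), $|O|\gtrsim|V|$. So $H_\lambda$ is bounded, and $\lambda$ has multiplicity $a$ in $\chi^K|_V$ by Proposition~\ref{abelian-prop}. An element $h\in H_\lambda$ fixes equally many elements of $V$ and of $\Irr(V)$, so $C_V(h)$ is nontrivial. It is then unbounded by Corollary~\ref{affine-corollary}(c). In the orbit-counting formula for $H$ on $V$, the class of $h$ contributes $|C_V(h)|/|C_H(h)|$. As the number of orbits is bounded, $C_H(h)$ is unbounded.

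Proposition~\ref{stabilizer-prop} now shows that $|H_\lambda|$ divides $a^2$. Comparing $|H|=|H_\lambda||O|$ with \eqref{complement-equation}, and using $|O|<|V|$, we obtain
$$
K=1,\qquad |H_\lambda|=a^2,\qquad |G|=a^2|V||O|.
$$

The unbounded number $|V|$ divides $\prod_{l\in L}(n-l)$, and hence divides $\prod_{l\in L}(b-l)$. So $b\in L$, say $L=\{b,b+k\}$. Sharpness reads $|G|=a|V|(a|V|-k)$, and therefore $|O|=|V|-k/a$. Thus the $H$-invariant set $Y:=\Irr(V)\setminus O$ is bounded. Let $p$ be the prime dividing $|V|$. The scalars in $\FF_p^\times$ permute the $H$-orbits, so they preserve the unique unbounded orbit $O$, and hence $Y$. If $Y$ contained a nontrivial character, then $p$ would be bounded, and $Y$ would span a nonzero bounded submodule of the unbounded irreducible module $\Irr(V)$. So $|O|=|V|-1$ and $k=a$.

By Proposition~\ref{stabilizer-prop}, $\chi$ has an irreducible constituent $\xi$ of degree $m=a(|V|-1)$, and $|G|=m(m+a)$. Since $G$ is unbounded, Theorem~\ref{Snyder-theorem} forces $a=1$. So $L=\{b,b+1\}$, and $H$ has order $|V|-1$. It is transitive on the nontrivial characters of $V$, and hence on the nontrivial elements. By the Schur--Zassenhaus theorem, $G=V\rtimes H$, which acts sharply $2$-transitively on $V$ with permutation character $\pi=1+\xi$.

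Finally, $\chi=\xi+\chi^V$, where $\xi$ vanishes off $V$ and $\chi^V(1)=b+1$. So the virtual character $\chi^V-b$ of $H$ takes only the values $0$ and $1$, and takes the value $1$ at the identity. Its average is an integer, so it is identically $1$. Hence $\chi=\pi+b$, as in (i).

\vskip.1in
\noindent
{\sf The case of Theorem~\ref{sequence-theorem}(ii).}
Comparing $|G|\asymp q^{jr}$ with the bounds there gives $jr=2j+1$. So $j=1$ and $r=3$, and the socle $T=\PSL_2(q)$ has bounded index in $\overline G\leq\mathsf{P}\Gamma\mathsf{L}_2(q)$. Write $|\overline G|=e(q^3-q)$, with $e$ constant. Let $U\cong\FF_q$ be the group of translations of the projective line. Proposition~\ref{abelian-prop} gives $\chi^K(1)=aq+b$, where $a\geq 1$ and $b$ may be assumed constant. Now $|G|\sim n^3$ becomes
\begin{equation}
\label{cubic-equation}
e=|K|^2a^3.
\end{equation}

Let $\Gamma$ be the stabilizer of $\infty$ in $\overline G$. Then $H:=\Gamma/U$ has order $e(q-1)$. It may be identified with a group of maps $x\mapsto\alpha x^\sigma$ of $\FF_q$ that contains all multiplications by nonzero squares. The $H$-orbit of a nontrivial $\lambda\in\Irr(U)$ therefore has between $(q-1)/2$ and $q-1$ elements. So $\lambda$ has multiplicity $a$ in $\chi^K|_U$, and $e\leq|H_\lambda|\leq 2e$.

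The field automorphisms $\sigma$ that occur have bounded order, so their fixed fields are unbounded. The map $x\mapsto\alpha x^\sigma$ commutes with multiplication by every nonzero square of the fixed field of $\sigma$. Thus every element of $H$ has an unbounded centralizer, and Proposition~\ref{stabilizer-prop} gives $e\leq|H_\lambda|\leq a^2$. By \eqref{cubic-equation},
$$
a=e=1,\qquad K=1,\qquad H_\lambda=1.
$$
So $H$ acts regularly on the nontrivial characters of $U$, and hence on $\FF_q^\times$. This says that $G$ is sharply $3$-transitive on the projective line.

The equality $\prod_{l\in L}(q+b-l)=q^3-q$ holds for infinitely many $q$, so $L=\{b-1,b,b+1\}$. The virtual character $\xi:=\chi-b$ has degree $q$ and takes the values $0,\pm1$ off the identity. Hence $\langle\xi,\xi\rangle<2$, and $\xi$ is irreducible. Since $|G:T|=\gcd(2,q-1)$ is prime to $q$, the restriction of $\xi$ to $T$ is irreducible. It is the Steinberg character, the only irreducible character of $T$ of degree $q$. As $\pi-1$ is another extension of it, $\xi=\eta\cdot(\pi-1)$ for a linear character $\eta$ of $G/T$. This is (ii).
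\end{proof}

\begin{proof}[Proof of Corollary~\ref{Jordan-corollary}]
For (a), the condition is necessary by Theorem~\ref{sharp-theorem}, since in both of its cases the trivial character has multiplicity $1+\min L$ in $\chi$. It is sufficient because of the characters $\pi+l$ of $\AGL_1(q)$ and $\PGL_2(q)$.

For (b), the characters in Theorem~\ref{sharp-theorem} have exactly one nontrivial constituent $\xi$, and it has multiplicity one. So the action has exactly one nontrivial orbit, with character $1+\xi$ and size $m=1+\xi(1)$. With $r=|L|$, a nonidentity element fixes fewer than $r$ points of this orbit, and $|G|=m(m-1)\cdots(m-r+1)$. Hence $G$ is sharply $r$-transitive on it.
\end{proof}

\begin{remark}
Exceptions in Theorem~\ref{sharp-theorem} do occur, for types of every cardinality at least $2$. They include the pairs of type $\{-1,1\}$ in \cite{CameronKataokaKiyota}, the natural characters of the large symmetric groups and of the Mathieu groups $M_{11}$ and $M_{12}$, and the permutation character of $\GL_d(q)$ on $\FF_q^d$ for $d\geq 3$, which is sharp of type $\{1,q,\ldots,q^{d-1}\}$.
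\end{remark}

Our proof gives no explicit bound on the exceptions. The permutation characters of $\GL_2(q)$ show that their degree can be quadratic in the diameter of $L$.

\begin{question}
For a set $L$ of at least two integers, is the degree of an exception in Theorem~\ref{sharp-theorem} with no trivial constituent bounded by a polynomial in $\max L-\min L$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AbdollahiEtAl}
A. Abdollahi, J. Bagherian, M. Ebrahimi, M. Khatami, Z. Shahbazi, and R. Sobhani,
On sharp characters of type $\{-1,0,2\}$,
{\it Czechoslovak Math. J.} {\bf 72} (2022).

\bibitem{AlvisNozawa}
D. Alvis and S. Nozawa,
Sharp characters with irrational values,
{\it J. Math. Soc. Japan} {\bf 48} (1996), 567--591.

\bibitem{Blichfeldt}
H.F. Blichfeldt,
A theorem concerning the invariants of linear homogeneous groups, with some applications to substitution-groups,
{\it Trans. Amer. Math. Soc.} {\bf 5} (1904), 461--466.

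\bibitem{CameronKataokaKiyota}
P.J. Cameron, T. Kataoka, and M. Kiyota,
Sharp characters of finite groups of type $\{-1,1\}$,
{\it J. Algebra} {\bf 152} (1992), 248--258.

\bibitem{CameronKiyota}
P.J. Cameron and M. Kiyota,
Sharp characters of finite groups,
{\it J. Algebra} {\bf 115} (1988), 125--143.

\bibitem{Carter}
R.W. Carter,
Simple groups of Lie type,
John Wiley \& Sons, London, 1972.

\bibitem{Iiyori}
N. Iiyori,
Sharp characters and prime graphs of finite groups,
{\it J. Algebra} {\bf 163} (1994), 1--8.

\bibitem{Isaacs}
I.M. Isaacs,
Character theory of finite groups,
Academic Press, New York, 1976.

\bibitem{ItoKiyota}
T. Ito and M. Kiyota,
Sharp permutation groups,
{\it J. Math. Soc. Japan} {\bf 33} (1981), 435--444.

\bibitem{Kiyota}
M. Kiyota,
An inequality for finite permutation groups,
{\it J. Combin. Theory Ser. A} {\bf 27} (1979), 119.

\bibitem{KiyotaNozawa}
M. Kiyota and S. Nozawa,
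Sharp characters whose values at non-identity elements are $0$ and a family of algebraic conjugates,
{\it J. Algebra} {\bf 161} (1993), 216--229.

\bibitem{KleidmanLiebeck}
P. Kleidman and M. Liebeck,
The subgroup structure of the finite classical groups,
{\it London Math. Soc. Lecture Note Series} {\bf 129}, Cambridge University Press, Cambridge, 1990.

\bibitem{LandazuriSeitz}
V. Landazuri and G.M. Seitz,
On the minimal degrees of projective representations of the finite Chevalley groups,
{\it J. Algebra} {\bf 32} (1974), 418--443.

\bibitem{Pyber}
L. Pyber,
Finite groups have many conjugacy classes,
{\it J. London Math. Soc. (2)} {\bf 46} (1992), 239--249.

\bibitem{SaxlShalev}
J. Saxl and A. Shalev,
The fixity of permutation groups,
{\it J. Algebra} {\bf 174} (1995), 1122--1140.

\bibitem{Snyder}
N. Snyder,
Groups with a character of large degree,
{\it Proc. Amer. Math. Soc.} {\bf 136} (2008), 1893--1903.

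\end{thebibliography}
\end{document}
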